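\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{lmodern}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\MaxR}{MaxR}

\title[Maximal and generic tensor rank]{When the maximal rank of tensors equals the generic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A69; Secondary 14N07}
\keywords{Tensor rank, maximal rank, generic rank, typical rank, uniform position}

\begin{document}
\begin{abstract}
We prove that, in every order at least four, maximal rank is exactly equal to generic rank for a positive proportion of the formats $n_1\times\cdots\times n_m\times c$ with $c\le n_1\cdots n_m$. This holds over both the real and the complex numbers, and the common value is the parameter count. For three-way formats $a\times b\times c$, with $a\le b$ comparable and $c$ proportional to $ab$, we find a sharp threshold at $c/(ab)=(a+b)/(a+2b)$. Below it the maximal rank is $\frac{abc}{a+b+c}+O(1)$. Above it the maximal rank exceeds the generic rank by a linear term, which we compute. The proofs degenerate an arbitrary tensor and construct a decomposition of the limit with surjective differential.
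\end{abstract}
\maketitle

\section{Introduction}

Can the number of summands needed for a general tensor be enough for every tensor of the same format? It is not enough in format $2\times2\times2$. Buczy\'nski and Micha{\l}ek \cite{BM} recently showed that it is enough to leading order for three-way tensors whose dimensions grow proportionally. We show that in many large formats it is enough without a single additional summand.

Let $\F=\R$ or $\C$. We write $\MaxR_\F(n_1,\ldots,n_m,c)$ for the largest rank of a tensor in $\F^{n_1}\otimes\cdots\otimes\F^{n_m}\otimes\F^c$, and $g(n_1,\ldots,n_m,c)$ for the rank of a general complex tensor of this format. Put
\[
 P=n_1\cdots n_m,\qquad D=\sum_{i=1}^m(n_i-1),\qquad \theta=\frac cP .
\]
Both ranks equal $P$ when $c\ge P$, so we assume $c\le P$. Counting parameters gives
\begin{equation}\label{eq:lower}
 \MaxR_\F(n_1,\ldots,n_m,c)\ge g(n_1,\ldots,n_m,c)\ge\frac{Pc}{c+D}\ge P-\frac{DP}{c}.
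\end{equation}

\begin{theorem}\label{thm:exact}
Fix $m\ge3$ and $\varepsilon>0$. Suppose that $\varepsilon n\le n_i\le n$ for all $i$, and that $n^{-1/4}\le\theta\le\varepsilon/(64m^2)$. Then
\begin{equation}\label{eq:main}
 \MaxR_\F(n_1,\ldots,n_m,c)\le\left\lceil\frac{Pc}{c+D}+O_{m,\varepsilon}\Bigl(\frac{\log^4n}{\theta^3n}\Bigr)\right\rceil .
\end{equation}
Consequently, for all but a proportion $o(1)$ of the values of $c$ in this range, as $n\to\infty$,
\begin{equation}\label{eq:equality}
 \MaxR_\F(n_1,\ldots,n_m,c)=g(n_1,\ldots,n_m,c)=\left\lceil\frac{Pc}{c+D}\right\rceil .
\end{equation}
\end{theorem}

Thus \eqref{eq:equality} holds for a positive proportion of all formats with $n_i\le n$ and $c\le P$. In these formats real tensors have only one typical rank. For an explicit four-way family, fix an odd $p\ge1153$. For every sufficiently large multiple $n$ of $2p$, the bounds \eqref{eq:lower} and \eqref{eq:main} give
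\[
 \MaxR_\F(n,n,n,2n^3/p)=n^3-\frac{3p(n-1)-1}2 .
\]

For three-way tensors we lose an additive constant, but we locate the point at which maximal and generic rank separate.

\begin{theorem}\label{thm:three}
Fix $\varepsilon>0$. Suppose that $\varepsilon b\le a\le b$ and that $\theta=c/(ab)$ lies in $[\varepsilon,1-\varepsilon]$. Put $\theta_*=(a+b)/(a+2b)$.
\begin{enumerate}
\item If $\theta\le\theta_*-\varepsilon$, then
\[
 \MaxR_\F(a,b,c)=\frac{abc}{a+b+c}+O_\varepsilon(1).
\]
\item If $\theta\ge\theta_*+\varepsilon$ and $b$ is large, then $\MaxR_\F(a,b,c)\ge g(a,b,c)+\delta b$, where $\delta>0$ depends only on $\varepsilon$.
\item In all cases, with $f=ab-c$,
\[
 \MaxR_\F(a,b,c)=ab-\min\frac{a'b'(a'+b')}{a'b'-f}+O_\varepsilon(\sqrt b),
\]
where the minimum is over real $0<a'\le a$ and $0<b'\le b$ with $a'b'>f$.
\end{enumerate}
\end{theorem}

In format $n\times n\times c$ the threshold is $c=2n^2/3$. We do not prove exact equality in any three-way format, and the question for $n\times n\times n$ tensors is not settled here. The constant $\varepsilon/(64m^2)$ in Theorem~\ref{thm:exact} has not been optimized.

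\subsection*{Earlier bounds}
Maximal rank is at most twice generic rank \cite{BT}; see \cite{BHMT} for a refinement. In our formats these bounds exceed the trivial bound $P$. The main theorem of \cite{BM} gives $\MaxR_\F(a,b,c)=\frac{abc}{a+b+c}+O(b^{3/2})$ when all three dimensions are proportional. The first part of Theorem~\ref{thm:three} gives the same formula with bounded error when $c$ is of order $ab$.

Exact maximal ranks are classical for pencils, for some small formats, and for $a\times b\times(ab-f)$ with $f$ very small; see \cite{AL,AS} and the survey \cite{BFZ}. Bshouty \cite{Bshouty} proved the lower bound $ab-4\sqrt{2f}+O(1)$ when $a$ and $b$ are large compared with $\sqrt f$. Our lower bound uses the passage to a smaller format that goes back to \cite{AS}. Typical ranks of real three-way tensors with $c>(a-1)(b-1)$ are studied in \cite{SMS,tenBerge}. For a different notion of rank, with respect to $k$th powers of forms of large degree, Brosch and Shapiro \cite{BS} have proved that maximal and generic rank agree.

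\subsection*{The argument}
The criterion of \cite{BM} bounds every rank by the length of a decomposition of zero with surjective differential. Such a decomposition can be moved by $\mathrm{GL}_c$, so it has at least $c^2$ superfluous parameters, far too many for our purposes. We replace zero by a degeneration of the given tensor that keeps all $c$ slices independent. A degeneration is used in a similar way in \cite[\S6]{BS}.

The slices of our limit vanish on a small coordinate subspace, which we call the skeleton. Section~\ref{sec:skeleton} shows that a tensor either admits such a degeneration or can be reduced to a smaller format at a profit. It adapts the tangent argument of Flanders \cite{Flanders} and the stationarity argument of \AA dlandsvik \cite{Adlandsvik} and Blomenhofer--Casarotti \cite{BC}.

A decomposition of length $P-k$ corresponds to $k$ multilinear forms vanishing on its summands. Each form imposes $c$ conditions, and each summand has $D$ directions in which to move. Section~\ref{sec:packing} divides the available directions among the forms, leaving only $o(c)$ of them unusable. This is less than the cost of one summand, and Theorem~\ref{thm:exact} follows in Section~\ref{sec:exact}. A simpler division proves Theorem~\ref{thm:three} in Section~\ref{sec:three}. Appendix~\ref{app:rigid} constructs the finite sets from which the summands are drawn, using the uniform position principle.

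\section{A regular degeneration bounds rank}\label{sec:criterion}

Let $m\ge2$ and $W=V_1\otimes\cdots\otimes V_m$, with $\dim V_i=n_i$. The word \emph{general} refers to the Zariski topology, also over $\R$. For a subspace $E\subseteq W$, let $R(E)$ be the least number of decomposable tensors whose span contains $E$. The rank of a tensor in $W\otimes\F^c$ is $R(E)$, where $E$ is the span of its $c$ slices. Hence the maximal rank is the maximum of $R(E)$ over subspaces of dimension $c$.

For a tuple $X$ of subspaces $X_i\subseteq V_i$, put $|X|=\sum_i\dim X_i$ and $W_X=\bigotimes_iV_i/X_i$. Let $N(X)$ be the kernel of $W\to W_X$, and let $E_X$ be the image of $E$. The space $N(X)$ is spanned by decomposable tensors, and the decomposable tensors of $W_X$ are the images of those of $W$. Therefore
\begin{equation}\label{eq:quotient}
 P-R(E)\ge\dim W_X-R(E_X),\quad\text{with equality if }N(X)\subseteq E.
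\end{equation}

Let $L$ be a tuple of subspaces $L_i\subset V_i$, all of dimension $j$. Its \emph{skeleton}, of \emph{width} $j$, is
\[
 \B(L)=\sum_{i=1}^mL_1\otimes\cdots\otimes L_{i-1}\otimes V_i\otimes L_{i+1}\otimes\cdots\otimes L_m .
\]
Choose complements $V_i=M_i\oplus L_i$, and grade $W=W_0\oplus\cdots\oplus W_m$ by the number of factors taken from the $L_i$. Then
\[
 W=W'\oplus\B(L),\qquad W'=W_0\oplus\cdots\oplus W_{m-2}.
\]
Let $E_0$ be the span of the lowest-degree components of the elements of $E$. It has the same dimension as $E$. If $E\cap\B(L)=0$, then $E_0\subseteq W'$.

For a nonzero decomposable tensor $x$, let $\T(x)$ denote the span of all tensors obtained by replacing one factor of $x$.

\begin{lemma}[Regular-degeneration criterion]\label{lem:criterion}
Let $\kappa_1,\ldots,\kappa_k\in W^*$ be linearly independent, with common kernel $U\supseteq E_0$. Let $(x_\nu)$ be a basis of $U$ consisting of decomposable tensors, and let $(\gamma_\nu)$ be the dual basis. Suppose that the linear system
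\begin{equation}\label{eq:system}
 \sum_{s=1}^k\gamma_\nu(e_s)\,\kappa_s\big|_{\T(x_\nu)}=0\qquad\text{for all }\nu
\end{equation}
has no nonzero solution $(e_1,\ldots,e_k)\in E_0^k$. Then $R(E)\le P-k$.
\end{lemma}
\begin{proof}
Put $C=E_0^*$. The tensor $T_0=\sum_\nu x_\nu\otimes\gamma_\nu|_{E_0}\in W\otimes C$ is the inclusion of $E_0$ in $W$. At this decomposition, the differential of the summation map has image
\[
 \sum_\nu\bigl(\T(x_\nu)\otimes\gamma_\nu|_{E_0}+x_\nu\otimes C\bigr).
\]
A linear form vanishing on this image can be written as $\sum_s\kappa_s\otimes e_s$, and it satisfies \eqref{eq:system}. So the differential is surjective, and every tensor in a Euclidean neighbourhood of $T_0$ has rank at most $P-k$.

Choose a basis of $E$ whose lowest-degree components form a basis of $E_0$. Act on each $V_i$ by the identity on $M_i$ and by a scalar $\tau\ne0$ on $L_i$, and divide each basis vector by the lowest power of $\tau$ occurring in it. The resulting tensors have rank $R(E)$ and tend to $T_0$ as $\tau\to0$.
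\end{proof}

\section{Avoiding the skeleton}\label{sec:skeleton}

We now describe the subspaces that meet a general skeleton. Let $X_i(L)$ be the smallest subspace of $V_i$ that contains $L_i$ and satisfies $E\cap\B(L)\subseteq X_i(L)\otimes\bigotimes_{l\ne i}V_l$. Then
\begin{equation}\label{eq:support}
 E\cap\B(L)\subseteq\sum_iX_i(L)\otimes\bigotimes_{l\ne i}L_l .
\end{equation}

For general $L$, the dimension of $E\cap\B(L)$ is constant near $L$. Hence, given endomorphisms $\phi_l$ of $V_l$, every $e\in E\cap\B(L)$ is the value at $\tau=0$ of a continuous family
\begin{equation}\label{eq:family}
 e(\tau)\in\B(L),\qquad\text{with}\quad\Bigl(\bigotimes_l(1+\tau\phi_l)\Bigr)e(\tau)\in E .
\end{equation}

\begin{lemma}[Moving layers]\label{lem:layers}
For general $L$ and every $i$, the space $E_L$ contains
\[
 (X_i(L)/L_i)\otimes\bigotimes_{l\ne i}V_l/L_l .
\]
\end{lemma}
\begin{proof}
Take $\phi_i=0$ in \eqref{eq:family} and project to $W_L$. Only the component of $e(\tau)$ in $M_i\otimes\bigotimes_{l\ne i}L_l$ contributes. Let $e_i$ be its value at $\tau=0$. Dividing by $\tau^{m-1}$ and letting $\tau\to0$, we see that $E_L$ contains the image of $(1\otimes\bigotimes_{l\ne i}\phi_l)e_i$. As $e$ and the $\phi_l$ vary, these images span the stated space.
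\end{proof}

When $E$ is small, the layers can be made independent of $L$.

\begin{lemma}[Fixed layers]\label{lem:fixed}
Suppose that $\varepsilon n\le n_i\le n$, that $\dim E\le\varepsilon P/(16m^2)$, and that $j+1\le\varepsilon n/(4m)$. If $E\cap\B(L)\ne0$ for general $L$ of width $j$, then there is a tuple $X$ with $|X|>0$ and
\[
 \dim(E\cap N(X))\ge\frac{|X|\,P}{2mn}.
\]
\end{lemma}
\begin{proof}
Put $\theta_1=\varepsilon/(16m^2)$. For general $L$ of width $t$, write $\dim X_i(L)=t+d_i(t)$. If $t\le\varepsilon n/(2m)$, then $\prod_{l\ne i}(n_l-t)\ge P/(2n_i)$, so Lemma~\ref{lem:layers} gives $d_i(t)\le2\theta_1n$.

For a general flag $L\subset L^+$ of widths $t$ and $t+1$, we have $X_i(L^+)\supseteq X_i(L)+L_i^+$. Thus each $d_i$ is nondecreasing in this range. There is therefore a $t$ with $j\le t\le j+2m\theta_1n$ such that $d_i(t+1)=d_i(t)=:d_i$ for all $i$. For this $t$,
\begin{equation}\label{eq:stationary}
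 X_i(L^+)=X_i(L)+L_i^+,\qquad t+d_i\le\frac{n_i}{2m}.
\end{equation}

Let $L,L'$ be general of width $t$. We can pass from $L$ to $L'$ inside $L+L'$ by exchanging one general basis vector in each factor at a time. Applying \eqref{eq:stationary} to the sum of each two consecutive tuples gives
\begin{equation}\label{eq:exchange}
 X_i(L)+L_i'=X_i(L')+L_i .
\end{equation}
Fix general $L',L''$ and put $X_i=X_i(L')\cap X_i(L'')$. By \eqref{eq:exchange}, the sum $X_i(L')+X_i(L'')$ has dimension $2t+d_i$, so $\dim X_i=d_i$. For general $L$, the sum of $X_i(L)$, $L_i'$ and $L_i''$ is direct, because $3t+d_i\le n_i$. Hence
\[
 X_i\subseteq(X_i(L)+L_i')\cap(X_i(L)+L_i'')=X_i(L),
\]
and so $X_i(L)=X_i\oplus L_i$.

By \eqref{eq:support}, every $e\in E\cap\B(L)$ now has the form $e_0+e_1+\cdots+e_m$, with $e_0\in\bigotimes_lL_l$ and $e_i\in X_i\otimes\bigotimes_{l\ne i}L_l$. If each $\phi_l$ vanishes on $X_l$, the family \eqref{eq:family} has the same form for small $\tau$. Put $\overline V_l=V_l/(X_l\oplus L_l)$. Project \eqref{eq:family} to $\bigotimes_l\overline V_l$ and divide by $\tau^m$. As in Lemma~\ref{lem:layers}, if $e_0\ne0$, then $E$ maps onto this space. That is impossible, since its dimension is at least $P/2$.

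Thus $E\cap\B(L)\subseteq N(X)$ for general $L$, and in particular $|X|>0$. Now project \eqref{eq:family} to $V_i\otimes\bigotimes_{l\ne i}\overline V_l$ and divide by $\tau^{m-1}$. By the minimality of $X_i(L)$, the image of $E\cap N(X)$ contains $X_i\otimes\bigotimes_{l\ne i}\overline V_l$. This space has dimension at least $d_iP/(2n)$, and some $d_i$ is at least $|X|/m$.
\end{proof}

\section{Rigid sets and packing}\label{sec:packing}

In this section $m\ge3$. When bases of the factors are given, a \emph{cell} is a tensor product of basis vectors. A linear form is \emph{supported} on a set of cells if it vanishes on all other cells.

The summands will be taken from finite complete intersections that behave like general sets of points. Put $q=m(m-1)\lceil\log_2n\rceil+1$. Let $A_1,\ldots,A_m$ be spaces with bases, with $q\le\dim A_i\le n$. In each basis mark $q$ vectors as \emph{data vectors}. Call a cell \emph{outer} if at least two of its factors are not data vectors.

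\begin{lemma}[Rigid sets]\label{lem:rigid}
Let $d=\sum_i(\dim A_i-1)$, let $\pi_1,\ldots,\pi_d$ be distinct outer cells, and let $Q$ be the span of some other outer cells. There exist
\begin{itemize}
\item a space $\Pi$, spanned by $\pi_1,\ldots,\pi_d$ and some cells that are not outer,
\item forms $\kappa_1,\ldots,\kappa_d$ supported on the cells of $\Pi$, with $\kappa_u(\pi_v)=\delta_{uv}$,
\item a set $Y$ of $n^{2m}$ decomposable tensors on which these forms vanish,
\end{itemize}
with the following properties.
\begin{enumerate}
\item Every $x\in Y$ has all coordinates nonzero, and the restrictions of $\kappa_1,\ldots,\kappa_d$ to $\T(x)$ are linearly independent.
\item Let $Z\subseteq\Pi$ be the common kernel of the forms. The coordinate projections of any $\dim(Q\oplus Z)$ elements of $Y$ to $Q\oplus\Pi$ form a basis of $Q\oplus Z$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:rigid}.

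\begin{proposition}[Packing]\label{prop:packing}
Fix $m\ge3$ and $\varepsilon>0$. There is a constant $C_0$ such that the following holds for all large $n$. Suppose that $\varepsilon n\le n_i\le n$, that $\dim E=c=\theta P$ with $\theta\le1/5$, and that $E\cap\B(L)=0$ for a skeleton of width $j$, where $C_0\theta^{-1}\log^2n\le j\le\sqrt n$. Then
\[
 R(E)\le P-\left\lfloor\frac{DP-O_{m,\varepsilon}(j^2n^{m-1})}{c}\right\rfloor .
\]
\end{proposition}
\begin{proof}
We construct the forms and the basis required by Lemma~\ref{lem:criterion}.

\smallskip\noindent\emph{Step 1: classes.}
Put $N=\dim W'$ and $N_1=N-\dim W_0$. Then $P-N=O(nj^{m-1})$ and $N_1=O(jn^{m-1})=o(c)$. Divide a set of $N$ \emph{slots} into four parts $S_1,O_1,S_2,O_2$. For every $(m-2)$-element subset of $\{1,\ldots,m\}$, each of $S_1,S_2$ has one \emph{auxiliary segment} of $N_1$ slots; the subset is its \emph{type}. The remaining slots are shared as equally as possible between $O_1$ and $O_2$, so that each has at least $2c$ slots. Cut these two parts into $O(1/\theta)$ \emph{ordinary segments} of at most $c$ slots.

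Divide a segment of size $w$, where $2^e\le w<2^{e+1}$, into \emph{classes} of sizes $1,2,\ldots,2^{e-1}$ and $w-2^e+1$. Every integer between $0$ and $w$ is then the total size of some of these classes. There are $O(\theta^{-1}\log n)$ classes in all. A class is ordinary, or auxiliary of a given type, according to its segment.

\smallskip\noindent\emph{Step 2: directions and pivots.}
Choose bases of all $M_i$ and $L_i$. Discard one basis vector from each $M_i$, and call the remaining $D$ basis vectors \emph{directions}. List them factor by factor, so that the first and last directions of the $i$th factor lie in $M_i$. Give each factor four colours of its own. Use one for its first direction, one for its last, and the other two alternately in between.

In each $L_i$, let every class $J$ \emph{own} $q$ data vectors and $4m$ further basis vectors, its \emph{selectors}, one for each colour. Different classes own different vectors. This is possible if $C_0$ is large. For a direction $\xi\in V_i$, the \emph{pivot} $\pi(J,\xi)$ is the cell with $\xi$ in position $i$ and, in every other position, the selector of $J$ for the colour of $\xi$. Since $m\ge3$, the pivots are distinct.

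A basis vector is \emph{active} for $J$ if it lies in some $M_i$ or is owned by $J$. If $J$ is auxiliary, then all basis vectors in the $m-2$ factors of its type are also active. Let $W_J$ be the span of the cells all of whose factors are active for $J$, and put $Q_J=W_J\cap W'$. Note that
\begin{equation}\label{eq:cover}
 \parbox{0.85\textwidth}{$W_0\subseteq Q_J$ for every $J$, and each cell of $W'$ lies in $Q_J$ for all auxiliary classes $J$ of a suitable type.}
\end{equation}

\smallskip\noindent\emph{Step 3: the forms of a class.}
Apply Lemma~\ref{lem:rigid} in $W_J$, to $Q_J$ and to the pivots $\pi(J,\xi)$ with $\xi$ active. This gives $\Pi_J$, $Z_J$, $Y_J$ and forms $\kappa_{J,\xi}$, which we extend by zero to the other cells of $W$. For inactive $\xi$, let $\kappa_{J,\xi}$ be the coordinate form of the cell $\pi(J,\xi)$.

Each pivot of $J$, and each cell of $\Pi_J$, has at least $m-1$ factors owned by $J$. So these cells lie in $\B(L)$, and no two classes share one. The forms $\kappa_{J,\xi}$ are therefore dual to the pivots. Moreover, such a cell has at least one factor that is inactive for any given class $J'\ne J$, and at least two if $J'$ is ordinary. It follows that all the forms vanish on all the sets $Y_J$.

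Let $x\in Y_J$. We claim that
\begin{equation}\label{eq:observe}
 \parbox{0.85\textwidth}{if $\sum_{J',\xi}\lambda_{J',\xi}\kappa_{J',\xi}$ vanishes on $\T(x)$, then $\lambda_{J,\xi}=0$ for every active $\xi$, and for every $\xi$ if $J$ is ordinary.}
\end{equation}
Indeed, only the forms $\kappa_{J,\xi}$ with $\xi$ active are nonzero on $W_J$, and they are independent on $\T(x)\cap W_J$. If $J$ is ordinary and $\xi\in V_i$ is inactive, replace the $i$th factor of $x$ by $\xi$. The only form that is nonzero on the resulting tensor is $\kappa_{J,\xi}$.

\smallskip\noindent\emph{Step 4: groups.}
For each direction in turn, write down a copy of $S_1,O_1,S_2,O_2$, segment by segment. Omit $S_1$ and $S_2$ if the direction lies in some $L_i$. The resulting line of slots has length
\[
 \ell\ge DN-2mj\binom m2N_1=DP-O(j^2n^{m-1}).
\]
Cut off $k=\lfloor\ell/c\rfloor$ consecutive runs of length $c$. Each copy of a segment has at most one cut in its interior. By Step~1, we can order the classes in that copy so that the cut falls between two classes.

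The $s$th run is then described by a set $G_s$ of pairs $(J,\xi)$. Since $O_1$ and $O_2$ are longer than a run, the classes occurring in $G_s$ are distinct, and none of them belongs to a suitably chosen one of $S_1,S_2$. Their sizes add up to $c$. Define
\[
 \kappa_s=\sum_{(J,\xi)\in G_s}\kappa_{J,\xi}\qquad(1\le s\le k).
\]
These forms are independent. Their common kernel $U$ contains $W'$, and hence $E_0$.

\smallskip\noindent\emph{Step 5: links.}
Let $\Sigma$ be the span of the pivots. Let $\Theta$ be the span of the cells of $\B(L)$ that are neither pivots nor cells of any $\Pi_J$. Then
\[
 U=W'\oplus\bigoplus_JZ_J\oplus\Theta\oplus(\Sigma\cap U).
\]
A basis of $\Sigma\cap U$ consists of the pivots that occur in no run, and the differences $\pi-\pi'$, where $\pi=\pi(J,\xi)$ and $\pi'=\pi(J',\xi')$ are consecutive in a run. Here $\xi$ and $\xi'$ are equal or consecutive directions.

For such a pair, form a decomposable tensor, its \emph{link}, as follows. In a position where $\pi$ and $\pi'$ agree, take their common factor. In one position where they differ take the difference of the two factors, and in the others take the sum. The link equals $\pi-\pi'$ plus a combination of other cells, each factor of which comes from $\pi$ or $\pi'$.

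These mixed cells lie in $W'\oplus\Theta$. Indeed, $\xi$ and $\xi'$ either occupy the same position or both belong to the spaces $M_i$. So a mixed cell has at most one data factor, and is outer. Suppose it is a pivot $\pi(J'',\xi'')$. For the same reason, one of its $m-1$ defining selectors is a defining selector of $\pi$ or $\pi'$, say of $\pi$. Then $J''=J$, and $\xi''$ has the colour of $\xi$. If $\xi$ and $\xi'$ lie in different factors, this colour is used only once. Otherwise $\xi''\in\{\xi,\xi'\}$, and consecutive directions have different colours. In both cases $\xi''=\xi$, so the cell is $\pi$ itself, a contradiction.

Consequently,
\[
 U=W'\oplus\bigoplus_JZ_J\oplus\Lambda ,
\]
where $\Lambda$ has a basis of decomposable tensors: the cells of $\Theta$, the unused pivots, and the links. The cells of $W_J$ outside $Q_J\oplus\Pi_J$ lie in $\Theta$. Thus, modulo $\Lambda$, a tensor of $Y_J$ equals its coordinate projection, which lies in $Q_J\oplus Z_J$.

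\smallskip\noindent\emph{Step 6: the summands.}
For each class $J$ we choose one tensor of $Y_J$ for each of its slots, and $\dim Z_J$ additional tensors of $Y_J$. We impose $k+1$ conditions.
\begin{itemize}
\item[$(0)$] All the chosen tensors form a basis of $U/\Lambda$.
\item[$(s)$] After deleting those in the $c$ slots of the classes in $G_s$, the remaining tensors form a basis of $U/(\Lambda+E_0)$.
\end{itemize}
Each condition is the nonvanishing of a determinant, which is a multilinear form on a product of spaces $Q_J\oplus Z_J$.

None of these forms is identically zero. To see this, give the additional tensors the values of bases of the $Z_J$. Choose cells forming a basis of $W'$ for condition $(0)$, or of $W'/E_0$ for condition $(s)$. Their number equals the number of available slots, and at most $N_1$ of them lie outside $W_0$. One of $S_1,S_2$ is entirely available. By \eqref{eq:cover}, we can place the cells outside $W_0$ in auxiliary slots of suitable types, and the other cells in the remaining slots.

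Now substitute tensors from the sets $Y_J$ for the variables one at a time, keeping all $k+1$ forms nonzero. At each substitution, every form excludes a proper subspace of $Q_J\oplus Z_J$. By Lemma~\ref{lem:rigid}, that excludes fewer than $n^m$ elements of $Y_J$. Since $k+1\le n^m$ and $|Y_J|=n^{2m}$, a choice remains.

\smallskip\noindent\emph{Step 7: regularity.}
The chosen tensors and the basis of $\Lambda$ form a basis $(x_\nu)$ of $U$. Let $(e_1,\ldots,e_k)$ solve \eqref{eq:system}. Auxiliary classes occur in the runs only with directions from the $M_i$, and these are active. So \eqref{eq:observe} gives $\gamma_\nu(e_s)=0$ for every slot $\nu$ of every class in $G_s$. Thus $e_s$ lies in the span of the other basis vectors. By condition $(s)$, this span meets $E_0$ only in zero. Lemma~\ref{lem:criterion} now gives $R(E)\le P-k$.
\end{proof}

\section{The exact maximal rank}\label{sec:exact}

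It remains to check that passing to a smaller format costs nothing.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume that $n$ is large. Let $\dim E=c$. Among all tuples $X$ satisfying
\begin{equation}\label{eq:maximal}
 \dim(E\cap N(X))\ge\frac{|X|\,P}{4mn},
\end{equation}
choose one with $|X|$ maximal; it may be zero. Then $|X|\le4m\theta n\le\varepsilon n/(16m)$. Let $P'$ and $D'=D-|X|$ be the values of $P$ and $D$ for $W_X$. The factors of $W_X$ have dimension at least $\varepsilon n/2$, and $P'\ge P/2$. In particular, $\dim E_X\le2\theta P'$.

Put $j=\lceil3C_0\theta^{-1}\log^2n\rceil$, with $C_0$ from Proposition~\ref{prop:packing} for $\varepsilon/2$. Suppose that $E_X$ meets a general skeleton of width $j$ nontrivially. Lemma~\ref{lem:fixed}, with $\varepsilon/2$ in place of $\varepsilon$, then gives a nonzero tuple $X'$ with
\[
 \dim(E_X\cap N(X'))\ge\frac{|X'|\,P'}{2mn}\ge\frac{|X'|\,P}{4mn}.
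\]
Its preimage in the spaces $V_i$ satisfies \eqref{eq:maximal}, contradicting the choice of $X$. So $E_X\cap\B(L)=0$ for some $L$ of width $j$.

Since $D\ge\varepsilon n$ and $4m\theta\le\varepsilon/2$,
\[
 \frac{D'P'}{DP}\ge1-\frac{2|X|}{\varepsilon n}\ge1-\frac{|X|}{4m\theta n}\ge\frac{\dim E_X}{c}.
\]
We can therefore enlarge $E_X$ to a subspace of dimension $c'=\lfloor cD'P'/(DP)\rfloor$ that still meets $\B(L)$ only in zero. We have $\theta/3\le c'/P'\le\theta$ and $D'P'/c'\ge DP/c$. Proposition~\ref{prop:packing} and \eqref{eq:quotient} give
\[
 P-R(E)\ge\left\lfloor\frac{DP}{c}-O\Bigl(\frac{\log^4n}{\theta^3n}\Bigr)\right\rfloor ,
\]
which implies \eqref{eq:main}.

The error term is at most $\eta=O(n^{-1/4}\log^4n)$ throughout the range. By \eqref{eq:lower}, equality \eqref{eq:equality} can fail only if $k\le DP/(c+D)<k+\eta$ for some integer $k$. For given $k$ this excludes at most $\eta DP/k^2+1$ values of $c$. Only $D\le k\le Dn^{1/4}$ can occur. Summing over $k$, we exclude $O(\eta P+Dn^{1/4})=o(P)$ values.
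\end{proof}

\section{The threshold for three-way tensors}\label{sec:three}

Now let $m=2$, $n_1=a$ and $n_2=b$, so that $W'=W_0=M_1\otimes M_2$. Since a bounded error is allowed, the summands need not be rigid. We place them on a product of rational normal curves.

\begin{proposition}[Packing for two factors]\label{prop:two}
Let $E\cap\B(L)=0$ for a skeleton of width $j$, and let $\dim E=c\ge1$. Put $r=(a-j)(b-j)$. If $j\ge4(\lceil r/c\rceil+2)$, then
\[
 R(E)\le ab-\left\lfloor\frac{(a-j-1)r}{c}\right\rfloor-\left\lfloor\frac{(b-j-1)r}{c}\right\rfloor .
\]
\end{proposition}
\begin{proof}
For $1\le\nu\le r$, choose general $z_\nu,w_\nu\in\F$ and put
\[
 a_\nu=(1,z_\nu,\ldots,z_\nu^{a-j-1})\in M_1,\qquad b_\nu=(1,w_\nu,\ldots,w_\nu^{b-j-1})\in M_2 .
\]
The tensors $a_\nu\otimes b_\nu$ are general points of an irreducible surface spanning $W_0$. So they form a basis of $W_0$, and any $r-c$ of them span a complement of $E_0$. In other words,
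\begin{equation}\label{eq:uniform}
 \text{an element of $E_0$ with $c$ zero coordinates in this basis is zero.}
\end{equation}

List the pairs $(u,\nu)$, with $1\le u\le a-j-1$ and $1\le\nu\le r$, in lexicographic order. Cut off $\lfloor(a-j-1)r/c\rfloor$ consecutive runs of length $c$. The $s$th run meets the row with first entry $u$ in an interval $I_{s,u}$. Since $c\le r$, a run meets one row or two consecutive rows, and it involves $c$ different values of $\nu$. Each row meets at most $p=\lceil r/c\rceil+1$ runs.

We approximate the indicator functions of these intervals by rational functions. For a parameter $\tau\ne0$, put
\[
 t_\nu=\tau^{2\nu},\qquad \sigma_\mu(t)=\frac{\tau^{2\mu+1}}{t+\tau^{2\mu+1}} .
\]
As $\tau\to0$, the value $\sigma_\mu(t_\nu)$ tends to $1$ if $\nu>\mu$, and to $0$ otherwise. Write each nonempty interval as $I_{s,u}=(\mu,\mu']$. Let $\omega_u(t)$ be the product of $t+\tau^{2\mu+1}$ over the at most $p+1$ endpoints occurring in row $u$. Put $\psi_{s,u}=\omega_u\cdot(\sigma_\mu-\sigma_{\mu'})$, and put $\psi_{s,u}=0$ if the interval is empty. These are polynomials of degree at most $p$, and
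\begin{equation}\label{eq:indicator}
 \lim_{\tau\to0}\frac{\psi_{s,u}(t_\nu)}{\omega_u(t_\nu)}=
 \begin{cases}1,&\nu\in I_{s,u},\\0,&\nu\notin I_{s,u}.\end{cases}
\end{equation}
In particular, for small $\tau$ and fixed $u$, the nonzero $\psi_{s,u}$ are independent. We regard them as linear forms on $H=\F^{p+1}$, so that $\psi_{s,u}(t_\nu)$ is the value at $h_\nu=(1,t_\nu,\ldots,t_\nu^p)$.

Identify a direct summand of $L_2$ with $\F^2\otimes(H\oplus H)$. Define
\[
 \partial:M_1\otimes\F^2\to\F^{a-j-1},\qquad\partial(v\otimes y)_u=v_uy_0-v_{u-1}y_1 ,
\]
where coordinates of $v$ and $y$ are numbered from zero. Let
\[
 \kappa_s\bigl(v\otimes y\otimes(h^0,h^1)\bigr)=\sum_u\partial(v\otimes y)_u\,\psi_{s,u}(h^{u\bmod2}),
\]
and let $\kappa_s$ vanish on the remaining summands of $W$. These forms are independent.

Their common kernel in $M_1\otimes L_2$ is spanned by decomposable tensors. Indeed, $\ker\partial$ is spanned by the tensors $(1,z,z^2,\ldots)\otimes(1,z)$, and every vector of $\F^{a-j-1}$ has the form $\partial(v\otimes(1,0))$. So it suffices to consider the induced forms on $\F^{a-j-1}\otimes(H\oplus H)$. Let $(\epsilon_u)$ be the standard basis of the first factor. The kernel is spanned by tensors of the form $\epsilon_u\otimes h$, together with one tensor $(\epsilon_u-\epsilon_{u+1})\otimes h$ for each run $s$ meeting rows $u$ and $u+1$. For the latter, choose the two components of $h$ so that $\psi_{s',u}$ and $\psi_{s',u+1}$ both take the value $\delta_{ss'}$.

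Put $\beta_\nu=(1,z_\nu)\otimes(h_\nu,h_\nu)\in L_2$. Interchanging the two factors gives forms $\kappa'_s$ supported on $L_1\otimes M_2$, and vectors $\alpha_\nu\in L_1$. All the forms vanish on
\[
 x_\nu=(a_\nu+\alpha_\nu)\otimes(b_\nu+\beta_\nu).
\]
Their common kernel $U$ contains $W_0$. It has a basis consisting of the $x_\nu$ and of decomposable tensors in $\B(L)$. On $W_0$, the coordinates $\gamma_\nu$ belonging to the $x_\nu$ are the coordinates in the basis $(a_\nu\otimes b_\nu)$.

Evaluate \eqref{eq:system} on $M_1\otimes(b_\nu+\beta_\nu)\subseteq\T(x_\nu)$. The forms $\kappa'_s$ vanish there, and $v\mapsto\partial(v\otimes(1,z_\nu))$ is surjective. We obtain
\[
 \sum_s\gamma_\nu(e_s)\frac{\psi_{s,u}(t_\nu)}{\omega_u(t_\nu)}=0\qquad\text{for all }u,\nu .
\]
By \eqref{eq:indicator} and \eqref{eq:uniform}, the limit of this system as $\tau\to0$ has only the zero solution. The same is then true for small $\tau\ne0$. The unknowns belonging to the forms $\kappa'_s$ vanish by symmetry, and Lemma~\ref{lem:criterion} applies.
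\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume that $b$ is large. All implied constants depend only on $\varepsilon$. Note that
\[
 \frac{abc}{a+b+c}=ab-\frac{a+b}\theta+O(1).
\]
Put $\varepsilon_1=\varepsilon^2/4$ and $j=4(\lceil1/\varepsilon_1\rceil+2)$. Fix a parameter $\lambda\ge8j/\varepsilon^2$.

Starting with any $E$ of dimension $c$, repeat the following operation. Take a general $L$ of width $j$. If $|X(L)|>2j+\lambda$, replace each $V_i$ by $V_i/X_i(L)$, and $E$ by its image. Otherwise stop.

Passing to $W_L$ lowers the codimension of $E$ by at most $j(a+b)$. By Lemma~\ref{lem:layers}, the further quotient to $W_{X(L)}$ does not change it. Let $a',b'$ be the current dimensions, $f'$ the current codimension, and $\Delta=a+b-a'-b'\le2b$. Then at every stage
\begin{equation}\label{eq:loss}
 f'\ge f-\frac{j(a+b)}{\lambda}\Delta\ge f-\frac\varepsilon4a\Delta\ge\frac f2 .
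\end{equation}
In particular, $a'\ge\varepsilon a/2$ and $b'\ge\varepsilon b/2$, so the operation remains defined until it stops.

By \eqref{eq:support}, the final subspace meets $\B(L)$ in dimension at most $j(j+\lambda)$. Matrices in $\B(L)$ have rank at most $2j$, so this intersection costs $O(\lambda)$ summands. Take a complement of the intersection in the final subspace. If its dimension is less than $\lceil\varepsilon_1a'b'\rceil$, enlarge it to that dimension, still avoiding $\B(L)$. Put $\theta'=1-f'/(a'b')$. Since $(a'+b')/\varepsilon_1\ge(a+b)/\theta$, Proposition~\ref{prop:two} and \eqref{eq:quotient} give
\begin{equation}\label{eq:corank}
 ab-R(E)\ge\min\left\{\frac{a'+b'}{\theta'},\frac{a+b}{\theta}\right\}-O(\lambda).
\end{equation}
The first entry is understood to be infinite if $\theta'=0$.

For the first assertion, take $\lambda=8j/\varepsilon^2$. We have $ab/(a'b')\ge1+\Delta/b$. Together with \eqref{eq:loss} and $\Delta\le2b$, this gives
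\[
 1-\theta'\ge\Bigl(1-\theta-\frac{\varepsilon\Delta}{4b}\Bigr)\Bigl(1+\frac\Delta b\Bigr)\ge1-\theta+(1-\theta-\varepsilon)\frac\Delta b .
\]
The assumption $\theta\le\theta_*-\varepsilon$ implies $1-\theta-\varepsilon\ge\theta b/(a+b)$. Hence $\theta'\le\theta(a'+b')/(a+b)$, and the minimum in \eqref{eq:corank} is $(a+b)/\theta$. The matching lower bound on the rank is \eqref{eq:lower}.

For the third assertion, write $\varphi(a',b')=a'b'(a'+b')/(a'b'-f)$, and let $\mu$ be its minimum. Thus $\mu\le\varphi(a,b)=(a+b)/\theta$. Take $\lambda=\sqrt b$. Then $f'\ge f-O(b^{3/2})$, so the definition of $\mu$ gives
\[
 \theta'\le\frac{a'+b'}{\mu}+O(b^{-1/2}).
\]
Now \eqref{eq:corank} yields $ab-R(E)\ge\mu-O(\sqrt b)$.

Conversely, at a minimum of $\varphi$ both coordinates are of order $b$, and $a'b'-f$ is of order $b^2$. Rounding the coordinates up therefore changes $\varphi$ by $O(1)$. For these integers $a',b'$, inequality \eqref{eq:lower} gives a subspace of codimension $f$ in $\F^{a'}\otimes\F^{b'}$ with rank at least $a'b'-\varphi(a',b')$. Its preimage under surjections on the two factors has dimension $c$. By \eqref{eq:quotient}, that preimage has rank at least $ab-\mu-O(1)$.

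Finally, suppose that $\theta\ge\theta_*+\varepsilon$. The derivative of $\log\varphi$ with respect to $b'$ at $(a,b)$ is
\[
 \frac1b\Bigl(\frac1{\theta_*}-\frac1\theta\Bigr)\ge\frac\varepsilon b .
\]
The second derivative is $O(b^{-2})$ for $a'=a$ and $b'\ge(1-\varepsilon/2)b$. Hence $\mu\le(a+b)/\theta-2\delta b$ for some $\delta=\delta(\varepsilon)>0$. On the other hand, a general $E$ meets $\B(L)$ only in zero, so Proposition~\ref{prop:two} gives $g(a,b,c)\le ab-(a+b)/\theta+O(1)$. This proves the second assertion.
\end{proof}

\appendix
\section{The rigid sets}\label{app:rigid}

We prove Lemma~\ref{lem:rigid}. It suffices to do so over $\R$, since the same forms and tensors then work over $\C$. We first write down a system with many real solutions, and then perturb it.

\subsection*{A binomial system}
Denote the data coordinates on $A_i$ by $y_{i,0},\ldots,y_{i,q-1}$, and the other coordinates by $v_{i,1},v_{i,2},\ldots$. Put $v_{i,0}=y_{i,0}$. Label the indices $1,\ldots,q-1$ bijectively as $p(i,l,s)$, where $i\ne l$ and $0\le s<\lceil\log_2n\rceil$. We work on the $d$-dimensional chart where all $y_{l,0}$ equal $1$, and identify cells with the corresponding monomials.

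Put $\chi_{i,s}=\prod_{l\ne i}y_{l,p(i,l,s)}$. Consider the following $d$ equations, one for each coordinate of the chart:
\begin{equation}\label{eq:binomial}
 y_{i,p}=\prod_{l\ne i}y_{l,p}\quad(p\ge1),\qquad
 v_{i,u}=v_{i,u-2^s}\,\chi_{i,s}\quad(2^s\le u<2^{s+1}).
\end{equation}
Each side is a cell with at least $m-1$ data factors. Let $\Pi$ be spanned by these $2d$ cells, the cell $\prod_ly_{l,0}$, and $\pi_1,\ldots,\pi_d$.

Every choice of signs $y_{l,p}=\pm1$ with $\prod_ly_{l,p}=1$ for all $p$ extends uniquely to a solution. In it, $v_{i,u}$ is the product of the $\chi_{i,s}$ over the nonzero binary digits $s$ of $u$. These solutions form a group $\Gamma$ of order $2^{(m-1)(q-1)}\ge n^{2m}$.

The Jacobian is invertible at each of them. In logarithmic coordinates it is block triangular. The coordinates $v_{i,u}$ contribute diagonal entries $1$. Each index $p$ contributes an $m\times m$ block with $1$ on the diagonal and $-1$ elsewhere, whose eigenvalues are $2$ and $2-m\ne0$.

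\subsection*{The span of the solutions}
Each cell restricts to a character of $\Gamma$. The character group is a direct product over the indices $p\ge1$. In each factor, the only relation among the involutions $y_{l,p}$ is $\prod_ly_{l,p}=1$.

We claim that an outer cell has a different character from any other cell involving at most $m-2$ of the coordinates $y_{l,p}$ with $p\ge1$. Suppose that the two characters agree. To each cell attach the integers $u_1,\ldots,u_m$, where its $i$th factor is $v_{i,u_i}$, and $u_i=0$ for a data factor. The product of the $\chi_{i,s}$ over the digits in which the two cells differ then equals a product of at most $2m-4$ data coordinates.

Each $\chi_{i,s}$ involves its own $m-1$ indices $p$, so at most one digit differs. Suppose it is $(i,s)$. As the first cell is outer, there is a position $l\ne i$ in which neither cell has a data factor. To produce $y_{l,p(i,l,s)}$ we then need the other $m-1$ coordinates with that index. The remaining indices need $m-2$ more, making $2m-3$ in all, which is too many. So no digit differs. The two cells then have data factors in the same set of at most $m-2$ positions, and there are no relations among the coordinates in those positions. Hence the cells are equal, and the claim follows.

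The claim applies when the second cell is outer, is constant on the chart, or is a single coordinate of the chart. Those coordinates have distinct nontrivial characters, because $m\ge3$. So the only coincidences among the characters of the cells of $Q\oplus\Pi$ are the $d$ equations \eqref{eq:binomial}. Since distinct characters are linearly independent, the projections of $\Gamma$ to $Q\oplus\Pi$ span a space of dimension
\[
 \rho=\dim(Q\oplus\Pi)-d .
\]

\subsection*{Uniform position}
We use the following form of the uniform position principle. For an irreducible complex projective variety of dimension $d\ge1$, the monodromy on its intersection with a general linear space of codimension $d$ is the full symmetric group. This is proved for curves in \cite[Ch.~III, \S1]{ACGH}. The general case follows by taking a general curve section, which is irreducible by Bertini's theorem.

The cells of $\Pi$ include the constant and all coordinates of the chart, so they embed the complexified chart in $\PP(\Pi_\C)$. Thus, over a dense open set $\Omega$ of systems of $d$ forms on $\Pi_\C$, the solutions in the chart form a finite unramified covering with full symmetric monodromy. In particular, the variety of systems in $\Omega$ together with an ordered $\rho$-tuple of distinct solutions is irreducible.

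The solutions in $\Gamma$ persist under small perturbations of \eqref{eq:binomial}. So at some point of this variety the $\rho$ solutions have independent projections to $Q\oplus\Pi$. By irreducibility and finiteness, there is a dense open subset of $\Omega$ over which every $\rho$-tuple has this property. Shrinking it, we may also assume that the matrix of values of the forms on $\pi_1,\ldots,\pi_d$ is invertible.

Choose a real system in this open set, close to \eqref{eq:binomial}. By the implicit function theorem, it has at least $n^{2m}$ real solutions with nonzero coordinates and invertible Jacobian. Let $Y$ consist of $n^{2m}$ of them, and let $\kappa_1,\ldots,\kappa_d$ be the basis of the system dual to $\pi_1,\ldots,\pi_d$. The projections of $Y$ lie in $Q\oplus Z$, which has dimension $\rho$. This proves Lemma~\ref{lem:rigid}.\qed

\end{document}
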